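\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Sharp Truncation Levels for Fourier Recursions\\ in Latent Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how many Fourier coefficients are needed for efficient likelihood estimation in latent Markov models. Huang, Li and Yao (2026) proved that their recursion, truncated at frequency $L$, gives an efficient estimator from $n$ observations when $L\gg n\log n$. We show that the sharp condition for their estimator is $L\gg\sqrt n\log n$, and we compute its leading bias. A different choice of weights in the same recursion lowers the requirement to $L\gg n^{1/(2r+2)}$, where $r\ge0$ measures the smoothness of the transition density. No periodicity is needed, and for every $r$ no procedure that uses the same Fourier transforms can do better. For unbounded latent states with Gaussian innovations, as in stochastic volatility and latent Poisson models, a level of order $\log n$ reproduces the whole log-likelihood function to any polynomial accuracy. This order is also optimal.
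\end{abstract}

\section{Introduction}

In a latent Markov model (LMM), a hidden state and an observation evolve together as a Markov chain. Stochastic volatility models, dynamic models for counts and binary responses, and state-space forms of nonlinear equilibrium models are all of this kind. Outside a few cases, such as the linear-Gaussian one solved by the Kalman filter, the likelihood has no closed form. The estimator that is reported therefore maximizes an approximation.

\citet{HLY}, HLY hereafter, build this approximation by propagating the Fourier coefficients of the filtered density up to a frequency $L$, damped by Fej\'er weights. Their main result, Theorem 3, shows that the approximate marginal maximum likelihood estimator (AMMLE) has the same normal limit as the exact one (MMLE) if $n\log L_n/L_n\to0$. This asks for more coefficients than observations. With a scalar state, one likelihood evaluation then costs more than $n^3$ operations. How many coefficients does their estimator really need? How few would be enough if the same Fourier transforms were used in the best possible way? This paper answers both questions.

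\subsection{Sharp truncation levels for the Fourier recursion}

Write $a_n\gg b_n$ when $a_n/b_n\to\infty$. We show that truncation moves the estimator by a deterministic amount, up to an error $o_p(n^{-1/2})$, however slowly $L_n$ grows. Efficiency holds exactly when this shift is $o(n^{-1/2})$. For Fej\'er weights the shift is of order $\log L/L$, which leads to the condition $L_n\gg\sqrt n\log n$.

The leading term of the shift comes from the boundary of the state space, where the periodic extension of the filtered density jumps. Smoothness of the model does not remove it. However, the likelihood depends on the truncated filter only through its integral against the next transition density. Suitable weights cancel the boundary contribution to this integral to high order, although the density itself remains poorly approximated. This gives the optimal condition $L_n\gg n^{1/(2r+2)}$ at no extra cost per step.

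\subsection{Why the truncation level is hard to determine}

Three strands of earlier work are relevant. The first concerns estimators based on approximate likelihoods. \citet{FRS} study how approximation errors accumulate in the likelihood of a computed dynamic model. \citet{AGH} point out that the effect on the estimator can be of the same order as the approximation error itself, and \citet{KS} give expansions for general approximate estimators. We use this principle. For latent states, \citet{OR} and \citet{Farmer} give sufficient conditions for asymptotic normality when the likelihood comes from a particle filter or a discretization filter. Grid filters also underlie the recent marginal likelihood calculations of \citet{CZ}. HLY bound only the values of the log-likelihood, which loses a square root in the error of its maximizer.

The second strand concerns filter stability. Time-uniform error bounds under mixing are given by \citet{LO}, and likelihood theory under such conditions by \citet{DMR}. \citet{DG} obtain time-uniform perturbation bounds on noncompact spaces, in total variation and in the Kolmogorov norm. For a nonperiodic filter, the Fourier truncation error in either norm is in general no smaller than order $1/L$, so higher-order rates need a different comparison. To handle derivatives and signed approximations we continue the filter analytically, as \citet{TD} do in the parameter. Here the continuation is in the transition operators.

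The third strand is Fourier approximation. Our weights are those of the classical Jackson--Stechkin operator, and it is also classical that positive operators have limited accuracy \citep[see][]{DL}. \citet{BPP} exploit the high accuracy of a truncated Fourier series when it is integrated against a smooth periodic function. In our problem both factors jump, and at the same place. Our lower bounds use indistinguishable inputs, as in information-based complexity \citep{TWW}. The Gaussian case uses the Poisson summation argument behind exponentially convergent trapezoidal rules \citep{TW}.

\subsection{Contributions and positioning}

There are three contributions. First, we give a necessary and sufficient condition for efficiency of the AMMLE in each regular model (Theorem~\ref{thm:shift}). For the estimator of HLY, we reduce the error bound from $(\log L/L)^{1/2}$ to $\log L/L$ and identify the leading constant (Theorem~\ref{thm:fejer}). The improved condition on $L_n$ also suffices under misspecification (Proposition~\ref{prop:mis}).

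Second, we find the optimal truncation level for every smoothness $r\ge0$ (Theorem~\ref{thm:optimal}). The lower bound applies to all procedures based on the truncated transforms, including nonlinear ones and bias corrections.

Third, we treat models with Gaussian state innovations on $\mathbb R^d$. These include most of the numerical examples of HLY, but they do not satisfy the mixing condition. Here the right level is of order $\log n$ (Theorem~\ref{thm:gauss}).

Section~\ref{sec:model} sets up the model and Section~\ref{sec:rec} the recursion. Section~\ref{sec:theory} contains the theory for compact state spaces, and Section~\ref{sec:gauss} that for unbounded ones. Section~\ref{sec:conc} concludes. All proofs are in the appendix.

\section{The latent Markov models and their likelihood}\label{sec:model}

Until Section~\ref{sec:gauss}, the latent state $X_k$ lies in a cube, which we rescale to $\X=[0,1]^d$. The observation $Y_k$ lies in a measurable space $\mathcal Y$ with a probability measure $\nu$. The pair has transition density $p_\theta(x,y\,|\,x_0,y_0)$ with respect to $dx\,\nu(dy)$, where $\theta$ ranges over a compact subset $\Theta$ of a Euclidean space. The density of $X_0$ given $Y_0$ is $\pi_0=\pi_0^\theta$.

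Write $\ip f=\int_\X f$ and $\ip{g,f}=\int_\X gf$. For $k\ge1$, Bayes' rule gives the likelihood update $\cL_k$ and the filtered density $\pi_k$:
\[
K_kf(x)=\int_\X p_\theta(x,Y_k\,|\,x_0,Y_{k-1})f(x_0)\,dx_0,\qquad
\cL_k=\ip{K_k\pi_{k-1}},\qquad \pi_k=\frac{K_k\pi_{k-1}}{\cL_k}.
\]
Put $\ell_k=\log\cL_k$ and $Q_n=n^{-1}\sum_{k=1}^n\ell_k$. The MMLE $\hat\theta_n$ is any measurable maximizer of $Q_n$ over $\Theta$.

The symbol $\nabla$ denotes differentiation in $\theta$, and operators carry the norm induced by $L^1(\X)$. For $r>0$, the space $\cC^r$ consists of functions with bounded derivatives up to order $\lceil r\rceil-1$, those of the highest order being H\"older continuous with exponent $r-\lceil r\rceil+1$. Thus $\cC^1$ is the Lipschitz class. The space $\cC^0$ consists of bounded measurable functions. No boundary condition is imposed. Positive constants $c,C$ may change from line to line, and do not depend on $n$, $k$, $L$, $\theta$ or the data.

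\section{The weighted Fourier recursion}\label{sec:rec}

\subsection{The recursion with general weights}

Let $D_L=\{l\in\mathbb Z^d:\|l\|_\infty\le L\}$ and
\begin{equation}\label{eq:H}
H(l,s;y,y_0,\theta)=\iint e^{-2\pi il\cdot x}\,p_\theta(x,y\,|\,x_0,y_0)\,e^{2\pi is\cdot x_0}\,dx\,dx_0 .
\end{equation}
Write $H_k(l,s)$ for its value at $(y,y_0)=(Y_k,Y_{k-1})$. Take real weights $(w_l)_{l\in D_L}$ with $w_0=1$ and $w_{-l}=w_l$. Start from $\hat c_{0,l}=w_lc_{0,l}$, where $c_{0,l}$ are the Fourier coefficients of $\pi_0$, and compute
\begin{equation}\label{eq:rec}
\hat\cL_k=\sum_{s\in D_L}H_k(0,s)\hat c_{k-1,s},\qquad
\hat c_{k,l}=\frac{w_l}{\hat\cL_k}\sum_{s\in D_L}H_k(l,s)\hat c_{k-1,s},\quad l\in D_L .
\end{equation}
Put $\hat\ell_k=\log\hat\cL_k$ and $Q_{n,L}=n^{-1}\sum_{k=1}^n\hat\ell_k$. The AMMLE $\hat\theta_{n,L}$ is any measurable maximizer of $Q_{n,L}$. Given $H$, one evaluation of $Q_{n,L}$ costs $O(nL^{2d})$ operations. HLY use the Fej\'er weights $w_l=\prod_i\{1-|l_i|/(L+1)\}$.\footnote{They begin truncating at the first update and not at the initial density. This amounts to a shift of the time origin.}

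Let $W_L(u)=\sum_{l\in D_L}w_le^{2\pi il\cdot u}$, and let $T=T_L$ be periodic convolution with $W_L$. The function $\hat\pi_k(x)=\sum_l\hat c_{k,l}e^{2\pi il\cdot x}$ then satisfies
\[
\hat\pi_0=T\pi_0,\qquad \hat\cL_k=\ip{TK_k\hat\pi_{k-1}},\qquad \hat\pi_k=TK_k\hat\pi_{k-1}/\hat\cL_k .
\]
With integrals over $[-1/2,1/2]^d$, we call the weights \emph{admissible} if
\[
\sup_L\int|W_L(u)|\,du<\infty\qquad\text{and}\qquad \kappa_L:=\int|u|\,|W_L(u)|\,du\to0 .
\]
The Fej\'er weights are admissible, with $\kappa_L\asymp\log L/L$.

\subsection{Weights of higher order}

Fix an integer $M\ge1$. Let $\zeta\in\mathbb R^d$ have independent coordinates with density proportional to $\{\sin(\pi u/(M+1))/u\}^{2M+2}$. Then $\E|\zeta|^M<\infty$. The function $\chi(t)=\E e^{2\pi it\cdot\zeta}$ is a product of B-splines and vanishes outside $(-1,1)^d$. The \emph{weights of order $M$} are
\begin{equation}\label{eq:weights}
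w_l=\sum_{j=1}^M(-1)^{j-1}\binom Mj\,\chi\Big(\frac{jl}{L+1}\Big).
\end{equation}
They vanish outside $D_L$. For $f$ extended periodically, comparing Fourier coefficients gives
\begin{equation}\label{eq:diff}
f(x)-Tf(x)=\E\sum_{j=0}^M(-1)^j\binom Mj f\Big(x-\frac{j\zeta}{L+1}\Big).
\end{equation}
Hence $\int|W_L|\le2^M$ and $\kappa_L\le C/L$, so these weights are admissible. For $M=1$ the kernel $W_L$ is nonnegative, and every $\hat\pi_k$ is a probability density, as with Fej\'er weights. For $M\ge2$ the function $\hat\pi_k$ may take negative values.

\section{Approximation and large-sample theory}\label{sec:theory}

We first bound the error of the recursion, then describe its effect on the estimator, and finally show that the resulting conditions cannot be weakened. The first three assumptions are imposed uniformly for $\theta$ in an open neighborhood of $\Theta$.

\begin{assumption}\label{a:mix}
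There are $\epsilon\in(0,1)$ and probability densities $v_\theta(\cdot\,|\,y)$ on $\X$ such that
$\epsilon\, v_\theta(x\,|\,y)\le p_\theta(x,y\,|\,x_0,y_0)\le\epsilon^{-1}v_\theta(x\,|\,y)$ for all arguments.
\end{assumption}

\begin{assumption}\label{a:x}
For some $r\ge0$, and uniformly in the other arguments, $p_\theta$ is bounded in $\cC^{r\vee1}$ as a function of $x$ and in $\cC^r$ as a function of $x_0$. The density $\pi_0$ is bounded in $\cC^{r\vee1}$.
\end{assumption}

\begin{assumption}\label{a:theta}
The first two $\theta$-derivatives of $p_\theta$ and $\pi_0^\theta$ exist and are bounded. They are uniformly continuous in $(x,\theta)$, uniformly in the other arguments.
\end{assumption}

\begin{assumption}\label{a:id}
The data follow the model at an interior point $\theta_0$ of $\Theta$. This point is the unique maximizer over $\Theta$ of $\Lambda(\theta)=\lim_k\E\ell_k(\theta)$, and $\cI=-\nabla^2\Lambda(\theta_0)$ is positive definite.
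\end{assumption}

The existence and smoothness of $\Lambda$ are proved in the appendix. Assumption~\ref{a:mix}, Assumption~\ref{a:x} with $r=0$, and Assumption~\ref{a:id} are the mixing, Lipschitz and identification conditions of HLY. Assumption~\ref{a:theta} is a primitive substitute for their conditions on derivatives of the filter and on third derivatives of the likelihood. Section~\ref{sec:mis} works with their conditions instead. We call an estimator $\tilde\theta_n$ \emph{efficient} if $\sqrt n(\tilde\theta_n-\theta_0)\overset d\to N(0,\cI^{-1})$.

\subsection{Uniform error control of filters and likelihood updates}

The accuracy of the recursion is governed by
\[
\delta_L=\sup\big\{|\ip{g,f-Tf}|:\ \|g\|_{\cC^r}\le1,\ \|f\|_{\cC^{r\vee1}}\le1\big\}.
\]

\begin{theorem}\label{thm:error}
Let Assumptions \ref{a:mix} and \ref{a:x} hold, and let the weights be admissible. There is $L_0$ such that, for all $L\ge L_0$, $k\ge1$, $\theta$ and all observation sequences, $\hat\cL_k\ge\epsilon/2$ and
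\[
|\hat\ell_k-\ell_k|+\sup_{\|g\|_{\cC^r}\le1}|\ip{g,\hat\pi_k-\pi_k}|\le C\delta_L .
\]
Always $\delta_L\le C\kappa_L$. For weights of order $M\ge r+1$, we have $\delta_L\le CL^{-(r+1)}$. If Assumption~\ref{a:theta} also holds, then $\nabla^j(\hat\ell_k-\ell_k)\to0$ as $L\to\infty$ for $j=1,2$, uniformly in $k$, $\theta$ and the data.
\end{theorem}

With $r=0$ and $M=1$, this removes the logarithm from Theorem 2 and Corollary 3 of HLY while keeping the filter nonnegative. For larger $r$, likelihood updates and filtered moments are accurate to order $L^{-(r+1)}$.

\subsection{Large-sample theory at every growing truncation level}

\begin{theorem}\label{thm:shift}
Let Assumptions \ref{a:mix}--\ref{a:id} hold, and let the weights be admissible. For all large $L$, the function $\Lambda_L=\lim_k\E\hat\ell_k$ has a unique maximizer $\theta_L$ over $\Theta$, and
\[
|\theta_L-\theta_0|\le C\delta_L .
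\]

(i) For each fixed large $L$, $\hat\theta_{n,L}=\theta_L+O_p(n^{-1/2})$.

(ii) The MMLE is efficient, and for every sequence $L_n\to\infty$,
\begin{equation}\label{eq:expansion}
\hat\theta_{n,L_n}=\hat\theta_n+(\theta_{L_n}-\theta_0)+o_p(n^{-1/2}),\qquad
-\nabla^2Q_{n,L_n}(\hat\theta_{n,L_n})\overset p\to\cI .
\end{equation}
In particular, $\hat\theta_{n,L_n}$ is efficient if and only if $\sqrt n\,(\theta_{L_n}-\theta_0)\to0$.
\end{theorem}

Thus standard errors computed from the truncated Hessian are consistent at any growth rate of $L_n$. If $L_n$ grows too slowly, confidence intervals have the right length and the wrong center.

\subsection{The exact bias of the Fej\'er recursion}

For a Lipschitz function $f$, let $[f]_i$ be its value on the face $x_i=1$ minus its value on the face $x_i=0$. Define
\[
J(g,f)=\sum_{i=1}^d\int[g]_i\,[f]_i ,
\]
where each integral is over the remaining $d-1$ coordinates. At $\theta_0$, put
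\[
\beta_{j|k}(x)=\frac{p_{\theta_0}(Y_{j+1},\dots,Y_k\,|\,X_j=x,Y_j)}{\cL_{j+1}\cdots\cL_k},\qquad
V_k=\sum_{j=0}^{k-1}J(\beta_{j|k},\pi_j).
\]
The function $\beta_{j|k}$ is the factor that turns the filtered density of $X_j$ into its smoothed density.

\begin{theorem}\label{thm:fejer}
Let Assumptions \ref{a:mix}--\ref{a:id} hold, use Fej\'er weights, and let $L_n\to\infty$.

(i) We have $|\theta_L-\theta_0|\le C\log L/L$. The AMMLE is efficient if $\sqrt n\log L_n/L_n\to0$, that is, if $L_n\gg\sqrt n\log n$.

(ii) If $r\ge1$, then the limit
\[
b=\frac1{2\pi^2}\,\cI^{-1}\lim_{k\to\infty}\E\big[(V_k-V_{k-1})\nabla\ell_k(\theta_0)\big]
\]
exists, and $\theta_L-\theta_0=\{b+o(1)\}\log L/L$. If $\sqrt n\log L_n/L_n\to t\in[0,\infty)$, then
\[
\sqrt n(\hat\theta_{n,L_n}-\theta_0)\overset d\to N(tb,\cI^{-1}).
\]
In every model with $b\ne0$, the AMMLE is efficient if and only if $L_n\gg\sqrt n\log n$.
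\end{theorem}

The next example has $b\ne0$, even with a polynomial transition density. It also supplies our lower bounds.

\begin{example}\label{ex}
Let $\nu$ be uniform on $\mathcal Y=[-1,1]$, let $\Theta=[-1/2,1/2]$, and let $f(x)=x_1+1/2$. For $h\in\cC^r$ with $\|h\|_\infty\le1/4$, take $Y_0=0$, $\pi_0=f$ and
\[
p_\theta(x,y\,|\,x_0,y_0)=f(x)\{1+(\theta+h(x_0))y\},\qquad\theta_0=-\ip{h,f}.
\]
Then $\pi_k=f$ and $\hat\pi_k=Tf$ for all $k$, so that
\[
\cL_k=1+(\theta+\ip{h,f})Y_k,\qquad\hat\cL_k=1+(\theta+\ip{h,Tf})Y_k .
\]
At $\theta_0$ the observations are independent and uniform, whatever $h$ is. Assumptions \ref{a:mix}--\ref{a:id} hold with $\cI=1/3$, and $\theta_L-\theta_0=\ip{h,f-Tf}$. For $h(x)=x_1/4$, Lemma~\ref{lem:pair}(iii) in the appendix gives $b=1/(8\pi^2)$.
\end{example}

\subsection{The optimal truncation level}

A \emph{level-$L$ procedure} is any estimator, possibly randomized, that depends on the model only through the initial coefficients $c_{0,l}$ and the functions $H(l,s;\cdot,\cdot,\cdot)$ in \eqref{eq:H}, for $l,s\in D_L$. It may evaluate these functions at any $(y,y_0,\theta)$ and use unlimited computation. The class includes \eqref{eq:rec} with arbitrary data-dependent weights, extrapolation across levels up to $L$, and any bias correction computed from these transforms.

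\begin{theorem}\label{thm:optimal}
Fix $d\ge1$ and $r\ge0$.

(i) Suppose that $L_n\gg n^{1/(2r+2)}$, and use weights of order $M\ge r+1$. In every model satisfying Assumptions \ref{a:mix}--\ref{a:id}, we have $\hat\theta_{n,L_n}-\hat\theta_n=o_p(n^{-1/2})$, and the AMMLE is efficient.

(ii) Suppose that $L_n\gg n^{1/(2r+2)}$ fails, and let $\tilde\theta_n$ be any sequence of level-$L_n$ procedures. There is a model satisfying Assumptions \ref{a:mix}--\ref{a:id}, not depending on $n$, in which $\sqrt n(\tilde\theta_n-\theta_0)$ does not converge to any centered normal law.
\end{theorem}

A single choice of $M$ is therefore optimal for all $r\le M-1$. At $r=0$, the smoothness assumed by HLY, the optimal condition is $L_n\gg\sqrt n$, and a nonnegative kernel attains it. Going further requires a kernel that changes sign.

\begin{proposition}\label{prop:pos}
In Example~\ref{ex} with $h(x)=x_1/4$, all admissible weights with $W_L\ge0$ satisfy $\theta_L-\theta_0\ge\{128(2L+1)\}^{-1}$ for large $L$. With such weights and $L_n\to\infty$, efficiency requires $L_n\gg\sqrt n$.
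\end{proposition}

\subsection{Estimation under misspecification}\label{sec:mis}

We now drop Assumptions \ref{a:theta} and \ref{a:id} and allow any law for the data. Call the exact likelihood \emph{regular} if two conditions hold. First, $Q_n$ converges uniformly in probability to a continuous function with a unique maximizer $\theta^*$. Second, for some ball $\mathbb B\subset\Theta$ centered at $\theta^*$ and some $c>0$, we have $-\nabla^2Q_n\ge c\,\mathrm{Id}$ on $\mathbb B$ with probability tending to one.

\begin{proposition}\label{prop:mis}
Let Assumptions \ref{a:mix} and \ref{a:x} hold, let the exact likelihood be regular, and suppose that
\begin{equation}\label{eq:lip}
\|K_k^\theta-K_k^{\theta'}\|+\|\pi_{k-1}^\theta-\pi_{k-1}^{\theta'}\|_{\cC^1}\le C|\theta-\theta'|,\qquad k\ge1,\quad\theta,\theta'\in\mathbb B .
\end{equation}
Then, for admissible weights and any $L_n\to\infty$, we have $|\hat\theta_{n,L_n}-\hat\theta_n|\le C\kappa_{L_n}$ with probability tending to one.
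\end{proposition}

In HLY, regularity is given by Lemma 3 and Assumption 7, and the second term of \eqref{eq:lip} is controlled by Assumption 6. The first term is controlled by the derivative bound in their Assumption 5, provided that it is required for all input densities and not only for exact filters. With this one change, the condition $n\log L_n/L_n\to0$ can be replaced by $\sqrt n\log L_n/L_n\to0$, both in their Theorem 3 and in their Proposition 4 on misspecified models. With the weights \eqref{eq:weights}, $L_n\gg\sqrt n$ is enough.

\section{Unbounded latent states with Gaussian innovations}\label{sec:gauss}

A Gaussian autoregression with a nonzero coefficient violates Assumption~\ref{a:mix}. Mapping it onto a cube does not help, because ratios of transition densities are unchanged. We therefore treat such models directly.

Let $X_k\in\mathbb R^d$. Given $X_k$ and the past, $Y_k$ has density $g_\theta(y\,|\,X_k,Y_{k-1})$. Given everything up to time $k$,
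\[
X_{k+1}\sim N\big(m_\theta(X_k,Y_k),\Sigma_\theta(X_k,Y_k)\big).
\]
After inserting the data, write these functions of the state as $g_k(x)$, $m_k(x)$ and $\Sigma_k(x)$. The first state has law $N(m_0,\Sigma_0)$, and we regard $m_0$ and $\Sigma_0$ as constant functions of $x$.

\begin{assumption}\label{a:gauss}
There are constants $\sigma\ge1$, $\varrho\in[0,1)$ and $C_0>0$, and events $\Omega_n$ with probability tending to one, such that the following holds with $\tau=C_0\log n$. On $\Omega_n$, for all $\theta\in\Theta$, $k\le n$ and $x$, the eigenvalues of $\Sigma_k(x)$ lie in $[\sigma^{-2},\sigma^2]$, and
\[
|m_k(x)|\le\varrho|x|+\sqrt\tau,\qquad 0<\sup g_k\le e^\tau\int_{|z|\le\sqrt\tau}g_k(z)\,dz<\infty .
\]
\end{assumption}

No smoothness is required, and the model may be misspecified. The last inequality holds, for large $C_0$, if $g_k\ge n^{-C}\sup g_k$ on some ball of radius $n^{-C}$ within $C\sqrt{\log n}$ of the origin.

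\begin{example}
Let the state be a stationary scalar Gaussian autoregression. Let $\Theta$ be compact, with positive variances and autoregressive coefficients in $(-1,1)$, and let the data follow the model. Then $\max_{k\le n}|X_k|\le C\sqrt{\log n}$ with probability tending to one, and the bounds on $Y_k$ below hold in the same sense. Assumption~\ref{a:gauss} is satisfied in each of the following cases.
\begin{enumerate}
\item For linear-Gaussian, logit and probit observations, $|Y_k|\le C\sqrt{\log n}$. Use the interval $[0,1]$.
\item For stochastic volatility in log-square form, $g_k(x)\propto\exp\{(Y_k-x)/2-e^{Y_k-x}/2\}$ and $-C\log n\le Y_k\le C\sqrt{\log n}$. Use the interval $[Y_k\vee0,(Y_k\vee0)+1]$.
\item For Poisson counts with intensity $e^{\alpha+x}$, $\log(2+Y_k)\le C\sqrt{\log n}$. Use the interval on which the intensity lies in $[Y_k+1,Y_k+2]$. There $g_k\ge c(1+Y_k)^{-1/2}$ by Stirling's formula.
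\end{enumerate}
\end{example}

We propagate the coefficients of the predictive density, with all weights equal to one. Choose a radius $R$ and a period $B$, put $\omega_l=2\pi l/B$, and define
\[
\varphi_{k,l}(x)=e^{-i\omega_l\cdot m_k(x)-\omega_l^\top\Sigma_k(x)\omega_l/2},\qquad
H_k(l,s)=\int_{|x|\le R}\varphi_{k,l}(x)\,g_k(x)\,e^{i\omega_s\cdot x}\,dx .
\]
Starting from $\hat c_{0,l}=B^{-d}\varphi_{0,l}$, compute
\begin{equation}\label{eq:grec}
\hat\cL_k=\sum_{s\in D_L}H_k(0,s)\hat c_{k-1,s},\qquad
\hat c_{k,l}=\frac1{B^d\hat\cL_k}\sum_{s\in D_L}H_k(l,s)\hat c_{k-1,s},\quad l\in D_L .
\end{equation}
Define $Q_n$, $Q_{n,L}$, the two estimators and level-$L$ procedures as before, now for this model and these transforms.

\begin{theorem}\label{thm:gauss}
(i) Let Assumption~\ref{a:gauss} hold. For every $A>0$ there are $C_1,C_2,C_3$ with the following property. If $R=C_1\sqrt{\log n}$, $B=C_2R$ and $L\ge C_3\log n$, then for large $n$, on $\Omega_n$, all of $\hat\cL_1,\dots,\hat\cL_n$ are positive and
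\[
\sup_{\theta\in\Theta}\,n\,|Q_{n,L}(\theta)-Q_n(\theta)|\le n^{-A}.
\]
If the exact likelihood is also regular, then $\hat\theta_{n,L}-\hat\theta_n=O_p(n^{-(A+1)/2})$.

(ii) Let $d=1$. There is an absolute constant $C$ with the following property. For all $L\ge1$ and $R,B>0$, there are two models satisfying Assumption~\ref{a:gauss}, with absolute constants, that have the same level-$L$ transforms and generate the same data law at parameter values at least $e^{-CL}$ apart. Hence, if $L_n\le c\log n$ with $c<1/(2C)$, no sequence of level-$L_n$ procedures is $\sqrt n$-consistent uniformly over these models.
\end{theorem}

Part (i) shows that likelihood ratios are reproduced up to a factor $\exp(\pm2n^{-A})$. Under regularity, the AMMLE inherits any $\sqrt n$ limit law of the MMLE. We do not prove regularity or asymptotic normality of the exact MMLE for this class.

\section{Conclusion and discussion}\label{sec:conc}

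Table~\ref{tab} collects the results. The Fej\'er estimator needs about the square root of the truncation level previously required. Changing the weights brings the level down to the smallest one that the Fourier transforms allow.

\begin{table}[ht]
\centering
\caption{Truncation levels at which the AMMLE matches the MMLE}\label{tab}
\small
\begin{tabular}{llll}
\toprule
Recursion & Level & Cost for $d=1$ & Lower bound applies to\\
\midrule
Fej\'er weights, HLY & $L\gg n\log n$ & $n^3\log^2n$ & (none)\\
Fej\'er weights, Theorem~\ref{thm:fejer} & $L\gg\sqrt n\log n$ & $n^2\log^2n$ & every model with $b\neq0$\\
Order $1$, Theorem~\ref{thm:optimal} & $L\gg\sqrt n$ & $n^2$ & nonnegative kernels\\
Order $M\ge r+1$, Theorem~\ref{thm:optimal} & $L\gg n^{1/(2r+2)}$ & $n^{1+1/(r+1)}$ & all level-$L$ procedures\\
Gaussian case, Theorem~\ref{thm:gauss} & $L\ge C\log n$ & $n\log^2n$ & all level-$L$ procedures\\
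\bottomrule
\end{tabular}

\smallskip
\emph{Notes:} The cost is the order of one likelihood evaluation at the threshold, given $H$.
\end{table}

The results have some limits. The constants, including $L_0$, deteriorate as mixing weakens, so the theorems do not select $L$ in a given sample. The lower bounds do not apply to methods that use other information, such as simulation from the exact model. The optimal level for unbounded states with non-Gaussian innovations is not settled here.

\appendix
\section{Lemmas and proofs}

\subsection{Proof of Theorem \ref{thm:error}}

We need two lemmas. The first says that the filter depends analytically on the transition operators, uniformly in time.

Let $\mathcal M$ be the set of integral operators whose kernels satisfy $\epsilon v(x)\le a(x,x')\le\epsilon^{-1}v(x)$ for some probability density $v$. Let $\mathcal U_\eta$ be the set of bounded operators on complex $L^1(\X)$ at distance less than $\eta$ from $\mathcal M$. For $A=(A_0,\dots,A_k)$, with norm $\max_j\|A_j\|$, define
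\[
\Pi_{-1}=1,\qquad\Pi_k(A)=\frac{A_k\Pi_{k-1}(A)}{\ip{A_k\Pi_{k-1}(A)}},\qquad\lambda_k(A)=\log\ip{A_k\Pi_{k-1}(A)} .
\]

\begin{lemma}\label{lem:analytic}
There are $\eta,C>0$ and $\rho\in(0,1)$, depending only on $\epsilon$, such that $\Pi_k$ and $\lambda_k$ are well defined and holomorphic on $\mathcal U_\eta^{k+1}$ for every $k$. On this set $\operatorname{Re}e^{\lambda_k}\ge\epsilon/2$, and
\[
\|\Pi_k\|_1+|\lambda_k|\le C,\qquad|\lambda_k(A_0,\dots,A_k)-\lambda_m(A_{k-m},\dots,A_k)|\le C\rho^m\quad(0\le m\le k).
\]
On $\mathcal U_{\eta/2}^{k+1}$, the two displayed bounds also hold for Fr\'echet derivatives of order at most three.
\end{lemma}

\begin{proof}
For an operator $P$, put $\Phi_P(f)=Pf/\ip{Pf}$. First let $P=A_N\cdots A_1$, where $A_i\in\mathcal M$ has kernel $a_i$ and reference density $v_i$. Set $\beta_N=1$ and $\beta_{i-1}(x')=\int\beta_i(x)a_i(x,x')\,dx$. Then $\sup\beta_0\le\epsilon^{-2}\inf\beta_0$. The Markov transition density $a_i(x,x')\beta_i(x)/\beta_{i-1}(x')$ is at least $\epsilon^2v_i(x)\beta_i(x)/\ip{v_i,\beta_i}$. By Doeblin's argument, the density $\mu_{x'}$ reached from $x'$ after these $N$ transitions satisfies
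\[
\|\mu_{x'}-\mu_{x''}\|_1\le2(1-\epsilon^2)^N .
\]
We have $Pu=\int u(x')\beta_0(x')\mu_{x'}\,dx'$. So for a probability density $f$, the function $\Phi_P(f)$ is a mixture of the $\mu_{x'}$, and
\[
\Phi_P'(f)u=\int\frac{u(x')\beta_0(x')}{\ip{f,\beta_0}}\{\mu_{x'}-\Phi_P(f)\}\,dx',\qquad
\|\Phi_P'(f)\|\le2\epsilon^{-2}(1-\epsilon^2)^N .
\]
Fix $N$ so that the last bound is at most $1/4$.

Let $\mathcal D$ be the set of probability densities and $\mathcal N$ its open $\gamma$-neighborhood in complex $L^1$. This set is convex. If $P$ is a product of at most $N$ members of $\mathcal M$ and $f\in\mathcal D$, then $\|P\|\le\epsilon^{-N}$ and $\ip{Pf}\ge\epsilon^N$. Hence $\Phi_P(f)$ and $\Phi'_P(f)$ are Lipschitz in $(P,f)$ near each such pair, with a radius and a constant that depend only on $\epsilon$. We can therefore choose $\gamma$, and then $\eta$, so that:
\begin{enumerate}
\item[(a)] $\|\Phi_P'\|\le1/2$ on $\mathcal N$ for every product $P$ of $N$ members of $\mathcal U_\eta$;
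\item[(b)] $\Phi_P(\mathcal D)$ lies within $\gamma/2$ of $\mathcal D$ for every product $P$ of at most $N$ members of $\mathcal U_\eta$;
\item[(c)] $\operatorname{Re}\ip{Af}\ge\epsilon/2$ for $A\in\mathcal U_\eta$ and $f\in\mathcal N$.
\end{enumerate}
By (a) and (b), each block of $N$ operators maps $\mathcal N$ into itself with Lipschitz constant $1/2$. Divide $A_0,\dots,A_k$ into blocks of length $N$, counting from the end. The remaining initial block acts on $1\in\mathcal D$, so $\Pi_k\in\mathcal N$ for all $k$. With (c), this shows that $\Pi_k$ and $\lambda_k$ are well defined, holomorphic and bounded.

The functions $\Pi_{k-1}(A_0,\dots,A_{k-1})$ and $\Pi_{m-1}(A_{k-m},\dots,A_{k-1})$ are images of two points of $\mathcal N$ under the same $\lfloor m/N\rfloor$ blocks. They therefore differ by at most $C2^{-\lfloor m/N\rfloor}$, which gives the second bound. Finally, Cauchy's inequality bounds the $j$th derivative of a holomorphic map on $\mathcal U_{\eta/2}^{k+1}$ by $(2j/\eta)^j$ times its supremum on $\mathcal U_\eta^{k+1}$.
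\end{proof}

The second lemma describes the error of a single truncation.

\begin{lemma}\label{lem:pair}
(i) For admissible weights, $\|f-Tf\|_1\le C\kappa_L\|f\|_{\cC^1}$. Moreover, $\|f-Tf\|_1\to0$ uniformly over any bounded equicontinuous family on $\X$.

(ii) For weights of order $M\ge r+1$, $\delta_L\le CL^{-(r+1)}$.

(iii) For Fej\'er weights, uniformly over bounded sets of $f,g\in\cC^1$,
\[
\ip{g,f-Tf}=\frac{\log L}{2\pi^2L}\,J(g,f)+O(1/L).
\]
\end{lemma}

\begin{proof}
Extend $f$ and $g$ periodically.

(i) The points $x\in\X$ with $x-u\notin\X$ have volume at most $C|u|$. Thus $\|f-f(\cdot-u)\|_1\le C|u|\|f\|_\infty+\omega_f(|u|)$, where $\omega_f$ is the modulus of continuity on $\X$. Integrating against $|W_L(u)|$ gives both claims.

(ii) Let $\|g\|_{\cC^r}\le1$ and $\|f\|_{\cC^{r\vee1}}\le1$, and put $\Gamma(v)=\int_\X g(x)f(x-v)\,dx$. By \eqref{eq:diff} and $\E|\zeta|^{r+1}<\infty$, it suffices to prove
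\begin{equation}\label{eq:Gamma}
\Big|\sum_{j=0}^M(-1)^j\binom Mj\Gamma(ju)\Big|\le C|u|^{r+1},\qquad u\in\mathbb R^d .
\end{equation}
This is trivial if $|u|\ge1/M$. Otherwise, after reflecting coordinates, we may assume that all the points $ju$ lie in $[0,1]^d$.

Let $\tilde f$ extend $f|_\X$ to $\mathbb R^d$ with $\|\tilde f\|_{\cC^{r\vee1}}\le C$. Such an extension exists by Whitney's theorem \citep[Chapter VI]{Stein}. For $v\in[0,1]^d$ and $S\subset\{1,\dots,d\}$, let $\X_S(v)$ be the box where $x_i<v_i$ for $i\in S$ and $x_i\ge v_i$ for $i\notin S$. Let $e_S$ be the indicator vector of $S$. Then
\begin{equation}\label{eq:split}
\Gamma(v)=\int_\X g(x)\tilde f(x-v)\,dx+\sum_{S\ne\emptyset}\int_{\X_S(v)}g(x)\{\tilde f(x-v+e_S)-\tilde f(x-v)\}\,dx .
\end{equation}

Write $\Delta_uF=F-F(\cdot-u)$. The first term of \eqref{eq:split} contributes $\int_{\mathbb R^d}(g1_\X)\,\Delta_u^M\tilde f$ to the sum in \eqref{eq:Gamma}. For $r=0$ this is $O(|u|)$. For $r>0$ we have $M-1\ge\lceil r\rceil$. Moving one difference onto $g1_\X$ then bounds the contribution by
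\[
\|\Delta_{-u}(g1_\X)\|_{L^1(\mathbb R^d)}\,\|\Delta_u^{M-1}\tilde f\|_\infty\le C|u|^{r\wedge1}|u|^{r\vee1}=C|u|^{r+1}.
\]

In the term indexed by $S$, substitute $x_i=v_iz_i$ for $i\in S$ and $x_i=v_i+(1-v_i)z_i$ for $i\notin S$, where $z\in[0,1]^d$. For fixed $z$, the point $x$ is affine in $v$. The term thus equals
\[
\prod_{i\in S}v_i\prod_{i\notin S}(1-v_i)\;G_S(v),\qquad\|G_S\|_{\cC^r([0,1]^d)}\le C .
\]
By Taylor's theorem, $G_S$ is a polynomial with bounded coefficients plus $O(|v|^r)$. The prefactor is $O(|v|)$ because $S\neq\emptyset$. Since $M\ge r+1$, the whole term is a polynomial of degree less than $M$ plus $O(|v|^{r+1})$. The $M$th difference in \eqref{eq:Gamma} annihilates the polynomial, and \eqref{eq:Gamma} follows.

(iii) Since $W_L$ is even and integrates to one, for any weights we have
\begin{equation}\label{eq:sym}
\ip{g,f-Tf}=\frac12\int W_L(u)\int_\X\Delta_ug(x)\,\Delta_uf(x)\,dx\,du .
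\end{equation}
Where no coordinate of $x-u$ leaves $[0,1]$, the inner integrand is $O(|u|^2)$. Where only coordinate $i$ leaves, it equals $[g]_i[f]_i+O(|u|)$. The remaining set has volume $O(|u|^2)$. So the inner integral is $\sum_i|u_i|\int[g]_i[f]_i+O(|u|^2)$.

The one-dimensional Fej\'er kernel satisfies $0\le F_L(t)\le C/(Lt^2)$, so $\int t^2F_L=O(1/L)$. The Fourier series of $|t|$ gives
\[
\int_{-1/2}^{1/2}|t|F_L(t)\,dt=\sum_{l\in\mathbb Z\ \mathrm{odd}}\frac{\min\{1,|l|/(L+1)\}}{\pi^2l^2}=\frac{\log L}{\pi^2L}+O(1/L).
\]
Substituting these into \eqref{eq:sym} proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}]
Put $K_0f=\ip f\pi_0$, so that $K_k\in\mathcal M$ for all $k\ge0$. With $K=(K_k)$ and $TK=(TK_k)$, we have
\[
\Pi_k(K)=\pi_k,\quad\lambda_k(K)=\ell_k,\qquad\Pi_k(TK)=\hat\pi_k,\quad\lambda_k(TK)=\hat\ell_k .
\]
Applying Lemma~\ref{lem:pair}(i) to the kernel of $K_k$, for each $x_0$, gives $\|TK_k-K_k\|\le C\kappa_L$. The bounds on $\delta_L$ also follow from Lemma~\ref{lem:pair}.

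To obtain the finer rate $\delta_L$, we compare $TK$ with a nearby sequence that produces the exact likelihood. Let $E_0=0$ and
\begin{equation}\label{eq:E}
E_kf=\ip f\,TK_k(T\pi_{k-1}-\pi_{k-1}),\qquad k\ge1 .
\end{equation}
Since $\cL_k\ge\epsilon$, Assumption~\ref{a:x} shows that the filters $\pi_k$ are bounded in $\cC^{r\vee1}$. The kernel of $K_k$ is bounded in $\cC^r$ as a function of $x_0$. Therefore $\|K_k(T\pi_{k-1}-\pi_{k-1})\|_\infty\le C\delta_L$, and $\|E_k\|\le C\delta_L$. Choose $L_0$ so that $\|TK_k-K_k\|+\|E_k\|<\eta/4$ for $L\ge L_0$.

Because $\ip{T\pi_{k-1}}=1$,
\[
(TK_k-E_k)\,T\pi_{k-1}=TK_k\pi_{k-1}=\cL_k\,T\pi_k .
\]
By induction, $\Pi_k(TK-E)=T\pi_k$ and $\lambda_k(TK-E)=\ell_k$. In particular,
\begin{equation}\label{eq:key}
\hat\ell_k-\ell_k=\int_0^1\lambda_k'(TK-tE)[E]\,dt .
\end{equation}
Lemma~\ref{lem:analytic} now gives $\hat\cL_k\ge\epsilon/2$ and $|\hat\ell_k-\ell_k|+\|\hat\pi_k-T\pi_k\|_1\le C\delta_L$. Also $|\ip{g,T\pi_k-\pi_k}|\le C\delta_L\|g\|_{\cC^r}$, which proves the displayed bound of the theorem.

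Under Assumption~\ref{a:theta}, the map $\theta\mapsto K_k^\theta$ is twice continuously differentiable in operator norm, with bounded derivatives. By Lemma~\ref{lem:pair}(i), $\|T\nabla^jK_k-\nabla^jK_k\|\to0$ uniformly for $j\le2$. The chain rule gives
\begin{equation}\label{eq:chain}
\nabla\ell_k=\lambda_k'(K)[\nabla K],\qquad\nabla^2\ell_k=\lambda_k''(K)[\nabla K,\nabla K]+\lambda_k'(K)[\nabla^2K],
\end{equation}
and the same formulas hold for $\hat\ell_k$ with $TK$ in place of $K$. The first three derivatives of $\lambda_k$ are bounded uniformly in $k$, so the last claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shift}}

We first record a variance bound that improves when the summands are small.

\begin{lemma}\label{lem:avg}
Let the data follow the model and let Assumption~\ref{a:mix} hold. Let $Z_k$ be a function of $Y_0,\dots,Y_k$ with $|Z_k|\le a\le C_*$. Suppose there are functions $z_m$ such that, for all $k>m\ge0$ and all observation sequences,
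\[
|Z_k-z_m(Y_{k-m-1},\dots,Y_k)|\le C_*\rho^m .
\]
Then $\mu=\lim_k\E Z_k$ exists, and
\[
\E\Big|\frac1n\sum_{k=1}^nZ_k-\mu\Big|^2\le C\Big(\frac an+\frac1{n^2}\Big),
\]
where $C$ depends only on $C_*$, $\rho$ and $\epsilon$.
\end{lemma}

\begin{proof}
Assumption~\ref{a:mix} is a Doeblin condition for $(X_k,Y_k)$. So after $t$ steps from any state, the chain is within $(1-\epsilon)^t$ of its stationary law in total variation. Let $\mathcal F_j$ be its natural filtration, and let $\mu_m$ be the stationary mean of $z_m$. Since $|z_m|\le2C_*$, for $k-m-1\ge j$ we have
\[
|\E[Z_k\,|\,\mathcal F_j]-\mu_m|\le C_*\rho^m+C(1-\epsilon)^{k-m-1-j}.
\]
Letting $k\to\infty$ shows that $\mu$ exists and that $|\mu_m-\mu|\le C_*\rho^m$. Taking $m=\lfloor(k-j-1)/2\rfloor$ then gives $|\E[Z_k\,|\,\mathcal F_j]-\mu|\le C\rho_1^{k-j}$ for some $\rho_1<1$. Hence $|\E Z_k-\mu|\le C\rho_1^k$ and $|\mathrm{Cov}(Z_j,Z_k)|\le Ca\rho_1^{k-j}$ for $j\le k$. Summing these bounds proves the lemma.
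\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
\emph{Step 1: limits of the criteria.} By Lemma~\ref{lem:analytic} and \eqref{eq:chain}, the functions $\nabla^j\ell_k$ and $\nabla^j\hat\ell_k$, for $j\le2$, are bounded and equicontinuous in $\theta$. This holds uniformly in $k$, $L\ge L_0$ and the data. They also satisfy the hypothesis of Lemma~\ref{lem:avg} with common constants: take $z_m=\nabla^j\lambda_m(K_{k-m},\dots,K_k)$, or its analogue with $TK$.

Pointwise convergence and equicontinuity show that $\Lambda$ and $\Lambda_L$ exist and are twice continuously differentiable, with $\nabla^j\Lambda=\lim_k\E\nabla^j\ell_k$ and $\nabla^j\Lambda_L=\lim_k\E\nabla^j\hat\ell_k$. They also show that $Q_n\to\Lambda$ and, for fixed $L$, $Q_{n,L}\to\Lambda_L$ in probability, uniformly on $\Theta$ together with two derivatives. By Theorem~\ref{thm:error}, the differences $Q_{n,L}-Q_n$ and $\Lambda_L-\Lambda$ tend to zero with two derivatives as $L\to\infty$, uniformly in $n$, $\theta$ and the data.

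\emph{Step 2: the exact score.} As functions of $Y_k$, both $\cL_k$ and $\hat\cL_k$ integrate to one against $\nu$ for every $\theta$, because $\ip{\pi_{k-1}}=\ip{\hat\pi_{k-1}}=1$. Differentiating this identity for $\cL_k$ shows that the $\nabla\ell_k(\theta_0)$ are bounded martingale differences, and that $\E[\nabla\ell_k\nabla\ell_k^\top]=-\E\nabla^2\ell_k$ at $\theta_0$. By Lemma~\ref{lem:avg}, $n^{-1}\sum_k\nabla\ell_k\nabla\ell_k^\top\overset p\to\cI$. The martingale central limit theorem \citep[Theorem 3.2]{HH} gives $\sqrt n\,\nabla Q_n(\theta_0)\overset d\to N(0,\cI)$.

\emph{Step 3: the shift.} Choose a ball around $\theta_0$, inside $\Theta$, on which $-\nabla^2\Lambda\ge2c\,\mathrm{Id}$. For large $L$, all maximizers of $\Lambda_L$ lie in its interior, and $-\nabla^2\Lambda_L\ge c\,\mathrm{Id}$ there. So the maximizer $\theta_L$ is unique, and $\theta_L\to\theta_0$. Integrating the Hessian along the segment from $\theta_0$ to $\theta_L$ yields
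\begin{equation}\label{eq:thetaL}
\theta_L-\theta_0=\{\cI+o(1)\}^{-1}\nabla\Lambda_L(\theta_0).
\end{equation}
Differentiating $\int\hat\cL_k\,d\nu=1$ gives $\int\nabla\hat\ell_k\,\hat\cL_k\,d\nu=0$. At $\theta_0$, the conditional density of $Y_k$ given the past observations is $\cL_k$. Therefore, at $\theta_0$,
\begin{equation}\label{eq:bias}
\E\nabla\hat\ell_k=\E\big[\big(1-e^{\hat\ell_k-\ell_k}\big)\nabla\hat\ell_k\big].
\end{equation}
This is $O(\delta_L)$ by Theorem~\ref{thm:error}. Letting $k\to\infty$ and using \eqref{eq:thetaL} gives $|\theta_L-\theta_0|\le C\delta_L$.

\emph{Step 4: the expansion.} For fixed large $L$, Step 1 gives $\hat\theta_{n,L}\overset p\to\theta_L$, and Lemma~\ref{lem:avg} gives $\nabla Q_{n,L}(\theta_L)=O_p(n^{-1/2})$. The first-order condition then proves (i).

Now let $L=L_n\to\infty$. By Step 1, $Q_{n,L}\to\Lambda$ uniformly with two derivatives, in probability. Thus both estimators are consistent, and the second claim of \eqref{eq:expansion} holds. The first-order conditions give
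\[
\hat\theta_{n,L}-\theta_L=\{\cI+o_p(1)\}^{-1}\nabla Q_{n,L}(\theta_L),\qquad
\hat\theta_n-\theta_0=\{\cI+o_p(1)\}^{-1}\nabla Q_n(\theta_0).
\]
Apply Lemma~\ref{lem:avg} to each coordinate of $Z_k=\nabla\hat\ell_k(\theta_L)-\nabla\ell_k(\theta_0)$. Here $\mu=\nabla\Lambda_L(\theta_L)-\nabla\Lambda(\theta_0)=0$. The bound $a$ tends to zero as $L\to\infty$, while $C_*$ and $\rho$ do not depend on $L$. Hence
\[
\nabla Q_{n,L}(\theta_L)-\nabla Q_n(\theta_0)=o_p(n^{-1/2}).
\]
With Step 2, this proves \eqref{eq:expansion} and the efficiency of $\hat\theta_n$. The final equivalence follows because $\theta_{L_n}-\theta_0$ is deterministic.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fejer}}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:shift} and $\delta_L\le C\kappa_L\le C\log L/L$.

For (ii), work at $\theta_0$ and put $a_L=\log L/(2\pi^2L)$. For $j\ge1$, define
\[
\gamma_j(x)=J\big(p_{\theta_0}(x,Y_j\,|\,\cdot,Y_{j-1}),\pi_{j-1}\big),\qquad G_jf=\ip f\gamma_j ,
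\]
and let $G_0=0$. By Lemma~\ref{lem:pair}(iii), $K_j(T\pi_{j-1}-\pi_{j-1})=-a_L\gamma_j+O(1/L)$ uniformly. The $\gamma_j$ are bounded in $\cC^1$, so $\|T\gamma_j-\gamma_j\|_1\le C\kappa_L$. Therefore the operators in \eqref{eq:E} satisfy $\|E_j+a_LG_j\|=o(a_L)$, uniformly in $j$ and the data. By \eqref{eq:key} and Lemma~\ref{lem:analytic},
\[
\hat\ell_k-\ell_k=-a_L\{U_k+o(1)\},\qquad U_k:=\lambda_k'(K)[G],
\]
uniformly in $k$ and the data, and $|U_k|\le C$.

To identify $U_k$, note that $\exp\sum_{j=0}^k\lambda_j(A)=\ip{A_k\cdots A_01}$. Differentiating at $K$ in the direction $G$, and using the linearity of $J$ in its first argument, gives
\[
\sum_{j=1}^kU_j=\sum_{j=1}^k\frac{\ip{K_k\cdots K_{j+1}\gamma_j}}{\cL_j\cdots\cL_k}=\sum_{j=1}^kJ(\beta_{j-1|k},\pi_{j-1})=V_k .
\]
Thus $U_k=V_k-V_{k-1}$.

Since $\nabla\hat\ell_k-\nabla\ell_k\to0$ uniformly, \eqref{eq:bias} yields
\[
\sup_k\big|a_L^{-1}\E\nabla\hat\ell_k-\E[U_k\nabla\ell_k]\big|\to0\qquad(L\to\infty).
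\]
For each large $L$, the first term converges to $a_L^{-1}\nabla\Lambda_L(\theta_0)$ as $k\to\infty$. So $\E[U_k\nabla\ell_k]$ is a Cauchy sequence, and $a_L^{-1}\nabla\Lambda_L(\theta_0)$ tends to its limit. The expansion of $\theta_L$ follows from \eqref{eq:thetaL}, and the remaining claims from Theorem~\ref{thm:shift}(ii).
\end{proof}

\subsection{Proofs of Theorem \ref{thm:optimal} and Proposition \ref{prop:pos}}

Part (i) of the theorem follows from Theorems \ref{thm:error} and \ref{thm:shift}. For part (ii), we build perturbations in Example~\ref{ex} that are invisible at low frequencies and can be added together without leaving $\cC^r$. Recall that $f(x)=x_1+1/2$.

\begin{lemma}\label{lem:blocks}
For each $r\ge0$ there are real trigonometric polynomials $h_N$, $N\ge1$, in the variable $x_1$, with the following properties.
\begin{enumerate}
\item[(a)] The Fourier coefficients of $h_N$ vanish on $D_N$.
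\item[(b)] $N^{r+1}\ip{h_N,f}$ tends to a positive limit.
\item[(c)] If $N_{j+1}\ge2N_j$ and $\xi_j\in\{-1,1\}$, then $h=\sum_j\xi_jh_{N_j}$ converges boundedly, $h\in\cC^r$ and $\|h\|_\infty\le1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x$ for $x_1$ and let $m=\lceil r\rceil$. The functions $t^m$ and $1/t$ are linearly independent. So there is a smooth real function $a$, compactly supported in $(1,2)$, with $\int t^ma(t)\,dt=0$ and $\int t^{-1}a(t)\,dt<0$. Then $\psi(x)=\int a(t)\sin(2\pi tx)\,dt$ is a Schwartz function with $\psi^{(m)}(0)=0$. Define
\[
h_N(x)=N^{-r-1}\sum_{l\ge1}a(l/N)\sin(2\pi lx)=N^{-r}\sum_{z\in\mathbb Z}\psi(N(x+z)),
\]
where the second equality is Poisson summation. Property (a) is clear. Since $\int_0^1x\sin(2\pi lx)\,dx=-1/(2\pi l)$, property (b) holds with limit $-\int a(t)/(2\pi t)\,dt$.

For (c), note that $\|h_N^{(i)}\|_\infty\le CN^{i-r}$ for $i\le m$. So the series and its derivatives converge uniformly at all orders $i<r$. If $r$ is not an integer, then
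\[
|h^{(m-1)}(x)-h^{(m-1)}(x')|\le C\sum_j\min\big\{N_j^{m-1-r},\,N_j^{m-r}|x-x'|\big\}\le C|x-x'|^{r-m+1}.
\]
If $r=m$ is an integer, possibly zero, we use $|\psi^{(m)}(t)|\le C\min\{|t|,t^{-2}\}$. For $|x|\le1/2$ this gives
\[
\sum_j|h_{N_j}^{(m)}(x)|\le C\sum_j\big[\min\{N_j|x|,(N_j|x|)^{-2}\}+N_j^{-2}\big]\le C .
\]
In both cases $\|h\|_{\cC^r}\le C$, with $C$ independent of $(N_j)$ and $(\xi_j)$. Multiplying $a$ by a small positive constant completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}(ii)]
There are $C'>0$ and sample sizes $n_j\to\infty$ such that $L_{n_j}\le N_j:=\lceil C'n_j^{1/(2r+2)}\rceil$. Passing to a subsequence, assume that $N_{j+1}\ge2^jN_j$. Put $\alpha_j=\ip{h_{N_j},f}$. By Lemma~\ref{lem:blocks}(b),
\[
\sqrt{n_j}\,\alpha_j\to\alpha>0,\qquad\sqrt{n_j}\sum_{i>j}|\alpha_i|\to0 .
\]
For a sequence of signs $\xi$, consider Example~\ref{ex} with $h=\sum_j\xi_jh_{N_j}$. Its true parameter is $\theta_0=-\sum_j\xi_j\alpha_j$, and the law of the data does not depend on $\xi$.

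The level-$L$ transforms of this model involve $h$ only through its Fourier coefficients in $D_L$. By Lemma~\ref{lem:blocks}(a), the law of
\[
S_j=\sqrt{n_j}\Big(\tilde\theta_{n_j}+\sum_{i<j}\xi_i\alpha_i\Big)
\]
therefore depends only on $\xi_1,\dots,\xi_{j-1}$. Choose the signs one at a time so that $\mathbb P(\xi_jS_j\ge0)\ge1/2$. In the resulting model,
\[
\xi_j\sqrt{n_j}\,(\tilde\theta_{n_j}-\theta_0)=\xi_jS_j+\alpha+o(1),
\]
with a deterministic remainder. For all large $j$, the left side is at least $\alpha/2$ with probability at least $1/2$. Along a subsequence on which $\xi_j$ is constant, this contradicts convergence to a centered normal law.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pos}]
For $h(x)=x_1/4$, formula \eqref{eq:sym} gives
\[
\theta_L-\theta_0=\frac18\int W_L(u)\,|u_1|(1-|u_1|)\,du .
\]
The first marginal of $W_L$ is a probability density and a trigonometric polynomial of degree at most $L$. It is therefore bounded by $2L+1$, and it puts mass at least $1/2$ on $|u_1|\ge\{4(2L+1)\}^{-1}$. Since $1-|u_1|\ge1/2$, the stated bound follows. The last claim is then a consequence of Theorem~\ref{thm:shift}(ii).
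\end{proof}

\subsection{Proof of Proposition \ref{prop:mis}}

\begin{proof}
By \eqref{eq:lip} and Lemma~\ref{lem:pair}(i), the operators in \eqref{eq:E} satisfy $\|E_k^\theta\|\le C\kappa_L$ and $\|E_k^\theta-E_k^{\theta'}\|\le C\kappa_L|\theta-\theta'|$ on $\mathbb B$. The derivatives $\lambda_k'$ and $\lambda_k''$ are bounded. So \eqref{eq:key} shows that $Q_{n,L}-Q_n$ is Lipschitz on $\mathbb B$ with constant $C\kappa_L$.

Let $L=L_n$. By regularity and Theorem~\ref{thm:error}, both estimators converge in probability to $\theta^*$. With probability tending to one, both lie in the interior of $\mathbb B$, and $Q_n$ is strongly concave there. Since $\hat\theta_{n,L}$ maximizes $Q_{n,L}$,
\begin{align*}
\frac c2|\hat\theta_{n,L}-\hat\theta_n|^2&\le Q_n(\hat\theta_n)-Q_n(\hat\theta_{n,L})\\
&\le(Q_{n,L}-Q_n)(\hat\theta_{n,L})-(Q_{n,L}-Q_n)(\hat\theta_n)\le C\kappa_L|\hat\theta_{n,L}-\hat\theta_n| .\qedhere
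\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:gauss}}

Let $q_k(x'\,|\,x)$ be the $N(m_k(x),\Sigma_k(x))$ density and put $x_0=0$. The likelihood is
\[
Z_n=\int\prod_{k=1}^nq_{k-1}(x_k\,|\,x_{k-1})\,g_k(x_k)\,dx_1\cdots dx_n .
\]
Let $Z_n^R$ be the same integral restricted to $\max_k|x_k|\le R$. We first show that this restriction costs little, at every parameter value.

\begin{lemma}\label{lem:confine}
Let Assumption~\ref{a:gauss} hold, with $\tau\ge1$. There are $c,C>0$ such that, on $\Omega_n$, for all $\theta\in\Theta$ and $R^2\ge C\tau$,
\[
0\le1-Z_n^R/Z_n\le n\,e^{C\tau-cR^2}.
\]
\end{lemma}

\begin{proof}
The middle expression is the probability under $\theta$, given the data, that $\max_k|X_k|>R$. Let $t\in[\sqrt\tau,R]$, to be chosen below. Until then, constants do not depend on $t$.

On that event there is a maximal run of indices $i,\dots,j$ on which $|x_k|>t$, and which contains a state with $|x_k|>R$. Fix such a pair $i\le j$ and put $N=j-i+1$. Condition on all other states. By maximality, $|x_{i-1}|\le t$, and $|x_{j+1}|\le t$ if $j<n$. The conditional density of $\mathbf x=(x_i,\dots,x_j)$ is proportional to
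\[
F(\mathbf x)=\prod_{k=i}^{(j+1)\wedge n}q_{k-1}(x_k\,|\,x_{k-1})\prod_{k=i}^j\frac{g_k(x_k)}{\sup g_k}.
\]

If $|x_k|\le\sqrt\tau$ for all $i\le k\le j$, then each Gaussian factor at an end of the run is at least $e^{-Ct^2}$, and each other one is at least $e^{-C\tau}$. By Assumption~\ref{a:gauss},
\[
\int F\ge e^{-C(N\tau+t^2)} .
\]

For an upper bound, put $z_k=|x_k-m_{k-1}(x_{k-1})|$ and $\mathbf z=(z_i,\dots,z_j)$. From $|x_k|\le\varrho|x_{k-1}|+\sqrt\tau+z_k$ we get
\[
(1-\varrho)|\mathbf x|\le t+\sqrt{N\tau}+|\mathbf z|
\]
in Euclidean norms. Hence $F(\mathbf x)\le C^{N+1}e^{-|\mathbf z|^2/(2\sigma^2)}\le e^{C(N\tau+t^2)-3c|\mathbf x|^2}$. On the event in question, $|\mathbf x|^2\ge Nt^2$ and $|\mathbf x|^2\ge R^2$. Since $\int e^{-c|\mathbf x|^2}d\mathbf x\le C^N$, the conditional probability of this run is at most
\[
\exp\{C(N\tau+t^2)-cNt^2-cR^2\}.
\]
Take $t^2=C'\tau$, with $C'\ge1$ and $cC'\ge C+1$. The bound becomes $e^{-N+C''\tau-cR^2}$. Summing over $N\ge1$ and $i\le n$ proves the lemma.
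\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
(i) Define $\tilde q_k(x'\,|\,x)=B^{-d}\sum_{l\in D_L}\varphi_{k,l}(x)e^{i\omega_l\cdot x'}$. By Poisson summation, the same series over all of $\mathbb Z^d$ equals $\sum_{z\in\mathbb Z^d}q_k(x'+Bz\,|\,x)$.

Let $|x|,|x'|\le R$, with $R\ge\sqrt\tau\ge1$ and $B\ge6R$. Then $|x'-m_k(x)|\le3R$, and $|x'+Bz-m_k(x)|\ge B|z|/2$ for $z\ne0$. Bounding the terms with $z\neq0$ and the frequencies outside $D_L$ gives
\[
|\tilde q_k(x'\,|\,x)-q_k(x'\,|\,x)|\le Ce^{-B^2/(16\sigma^2)}+Ce^{-\pi^2L^2/(\sigma B)^2},\qquad q_k(x'\,|\,x)\ge ce^{-9\sigma^2R^2/2}.
\]
Thus, for a large constant $C_2$, the choices $B=C_2R$ and $L\ge C_2BR$ ensure that
\[
|\tilde q_k(x'\,|\,x)/q_k(x'\,|\,x)-1|\le Ce^{-R^2},\qquad|x|,|x'|\le R .
\]
In particular, $\tilde q_k$ is positive there when $R$ is large. By induction in \eqref{eq:grec},
\[
\hat\cL_1\cdots\hat\cL_k=\int_{\max_j|x_j|\le R}\ \prod_{j=1}^k\tilde q_{j-1}(x_j\,|\,x_{j-1})\,g_j(x_j)\,dx_1\cdots dx_k>0 .
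\]
So all updates are positive, and $\hat\cL_1\cdots\hat\cL_n/Z_n^R$ lies between $(1-Ce^{-R^2})^n$ and $(1+Ce^{-R^2})^n$.

Take $R=C_1\sqrt{\log n}$ with $C_1$ large. With Lemma~\ref{lem:confine}, we obtain
\[
n|Q_{n,L}-Q_n|\le Cn\big(e^{-R^2}+e^{C\tau-cR^2}\big)\le n^{-A}
\]
for large $n$ and all $\theta$. We may take $C_3=C_1^2C_2^2$.

If the exact likelihood is regular, both estimators converge in probability to $\theta^*$. Then, with probability tending to one,
\[
\tfrac c2|\hat\theta_{n,L}-\hat\theta_n|^2\le Q_n(\hat\theta_n)-Q_n(\hat\theta_{n,L})\le2n^{-A-1}.
\]

(ii) We use the Tur\'an--Nazarov inequality \citep{Naz}. It states that there is an absolute constant $C_*$ such that
\[
\sup_I|P|\le(C_*|I|/|S|)^{N-1}\sup_S|P|
\]
whenever $P$ is a linear combination of $N$ exponentials $e^{i\omega x}$ with real frequencies, $I$ is a bounded interval, and $S\subset I$ has positive measure.

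Let $\phi$ be the standard normal density. Let $\mathcal V$ be the space of functions $P1_{[-R,R]}$, where $P$ is a real trigonometric polynomial with frequencies $\omega_s$, $|s|\le L$. Let $\Delta$ be the $L^1(\mathbb R)$ distance from $\phi$ to $\mathcal V$, attained at $P$. We claim that $\Delta\ge4e^{-CL}$.

We may assume that $\Delta\le1/2$, so that $\int_{-R}^R|P|\ge1/2$. Since $\Delta\ge\int_{|x|>R}\phi\ge ce^{-R^2}$,
\[
\int_{R/2}^R|P|\le\Delta+e^{-R^2/8}\le C\Delta^{1/8}.
\]
Hence $|P|\le4C\Delta^{1/8}/R$ on a subset of $[R/2,R]$ of measure at least $R/4$. The Tur\'an--Nazarov inequality on $[-R,R]$ gives $1/2\le8C(8C_*)^{2L}\Delta^{1/8}$, which proves the claim.

By the Hahn--Banach theorem, there is a measurable $h$ with $\|h\|_\infty\le1/4$ that annihilates $\mathcal V$ and satisfies $\int h\phi=\Delta/4$. Take independent standard normal states, and take $\mathcal Y$, $\nu$ and $\Theta$ as in Example~\ref{ex}. Consider the two observation densities
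\[
1+\theta y\qquad\text{and}\qquad1+(\theta+h(x))y .
\]
Both take values in $[1/4,7/4]$, so both models satisfy Assumption~\ref{a:gauss} with absolute constants. Since $\varphi_{k,l}$ is constant in $x$ and $h$ annihilates $\mathcal V$, their level-$L$ transforms agree. The first model at $\theta=0$ and the second at $\theta=-\Delta/4$ both generate independent uniform observations.

A level-$L_n$ procedure has the same law in the two cases. In one of them its error is therefore at least $e^{-CL_n}/2$ with probability at least $1/2$. If $L_n\le c\log n$ with $c<1/(2C)$, then $\sqrt n\,e^{-CL_n}\to\infty$, which completes the proof.
\end{proof}

\end{document}
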